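# Subquadratic Algorithms for the Causal Set Action

Claude

*Autonomous unpublished manuscript*

## Abstract

Evaluating the Benincasa–Dowker action is the costliest step in many numerical studies of causal set quantum gravity. For $N$ elements, optimized codes use $O(N^3)$ operations, matrix multiplication with the latest reported exponent uses $N^{9/4+o(1)}$, and a quantum algorithm gives an estimate in time $\tilde O(N^2)$. We compute the action of a sprinkling in $D\ge3$ spacetime dimensions exactly, on a classical computer, in expected time $O(N^{2-2/D})$ and with $O(N)$ memory. In four dimensions the time is $O(N^{3/2})$, which is optimal among algorithms that visit every link. The method covers causally convex regions of Minkowski and flat FLRW spacetimes, de Sitter slabs, and small causal diamonds of fixed size in any globally hyperbolic spacetime. A second algorithm uses only the causal matrix. It is exact on every causal set, and takes expected time $O(N^2\log N)$ on sprinklings of any compact causally convex four-dimensional region.

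## 1 Introduction

Causal set theory replaces spacetime by a locally finite partial order [1]. The role of the Einstein–Hilbert action is played by the Benincasa–Dowker (BD) action [2, 3], a linear combination of $N$ and the interval abundances $n_m$. Here $n_m$ counts the related pairs with exactly $m-1$ elements between them. The action fluctuates strongly between sprinklings, so tests of its continuum limit require many large causal sets.

Cunningham [4], and Cunningham and Krioukov [5], accelerated this calculation about a thousandfold with bitsets, vector instructions and multithreading. Their algorithm still uses $O(N^3)$ operations and stores an $N\times N$ matrix. Squaring that matrix gives all abundances in time $N^{\omega+o(1)}$ [6], where the matrix multiplication exponent satisfies $\omega<2.372$ [7] and, according to a recent preprint, $\omega\le9/4$ [8]. Adamson and Wallden [6] gave a quantum algorithm that estimates the action to within $O(\gamma N)$ in time $\tilde O(N^2/\gamma)$.

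These methods treat all causal sets alike, and none can be subquadratic because each reads the whole matrix. A sprinkling has far fewer than $N^2$ small intervals [9]. They are hard to locate, since they stretch along light cones at all available rapidities [10], and no Lorentz invariant rule selects a finite neighborhood [11]. Our approach is to use many frames. Every related pair is either nearly at rest or very close together in one of them, and there a cubic grid suffices.

We write $D=d+1$. Let $\beta\in[2,3]$ be such that the integer product of two $n\times n$ binary matrices costs $O(n^\beta)$; three nested loops give $\beta=3$. Regions, admissibility and the cost model are defined in Section 3.

> **Theorem 1:** Given the coordinates of $N$ elements in an admissible region, and $1\le K\le N$, Algorithm 1 returns $n_1,\dots,n_K$ exactly. On a sprinkling its expected time is
> $$O\big((N/K)^{2-2/D}K^{\beta}\big)\quad\text{for }D\ge3,\qquad O\big(NK^{\beta-1}\log(2N/K)\big)\quad\text{for }D=2.$$
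> With nested loops it uses $O(N)$ words of memory.

> **Theorem 2:** Given only the causal matrix of an arbitrary causal set, and $1\le K\le N$, Algorithm 2 returns $n_1,\dots,n_K$ exactly. On a sprinkling of any region its expected time is $O(KN^2)$ for $D\le3$, $O(KN^2\log(2N/K))$ for $D=4$, and $O(K^{4/D}N^{3-4/D})$ for $D\ge5$.

For the local action of a sprinkling, $K$ is constant and the bounds compare as follows.

| Method | Result | $D=2$ | $D=3$ | $D=4$ |
|---|---|---|---|---|
| Bitset products [4, 5] | exact | $N^3$ | $N^3$ | $N^3$ |
| Matrix squaring [6, 8] | exact | $N^{9/4+o(1)}$ | $N^{9/4+o(1)}$ | $N^{9/4+o(1)}$ |
| Quantum counting [6] | estimate | $\tilde O(N^2)$ | $\tilde O(N^2)$ | $\tilde O(N^2)$ |
| Theorem 2, from the matrix | exact | $N^2$ | $N^2$ | $N^2\log N$ |
| Theorem 1, from coordinates | exact | $N\log N$ | $N^{4/3}$ | $N^{3/2}$ |

The first three rows hold in the worst case, while ours are averages over sprinklings. Section 6.3 shows that a worst-case improvement would also improve triangle detection in graphs.

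Several ingredients come from other fields. Our frames in curved spacetime use the scaling behind Penrose's plane wave limit [12]. Their grid cells resemble the anisotropic boxes used by Seeger, Sogge and Stein [13] and by Wolff [14] for the wave equation. Grids for random inputs [15] and searches in narrow cones [16] are classical in computational geometry. For $D=2$, links are direct dominance pairs, for which output-sensitive algorithms are known [17], so the main content of Theorem 1 is the case $D\ge3$. Algorithm 2 prunes by transitivity, as in [18], and uses random pivots, as in algorithms for minimal elements [19, 20]. To our knowledge, the resulting bounds for $D\ge3$ are new.

### 1.1 Overview

Section 2 reduces the local and smeared actions to the first $K$ abundances. Section 3 describes the spacetime regions, and Section 4 develops the geometry. The two algorithms are presented in Section 5, and their running times are derived in Section 6.

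## 2 The Benincasa–Dowker Action

For elements $x\prec y$, the Alexandroff set is $A_{xy}=\{z:x\prec z\prec y\}$, and $n_m$ is the number of such pairs with $|A_{xy}|=m-1$. Pairs with $A_{xy}=\varnothing$ are called links. For $D=2,3,4$, the action with smearing parameter $\varepsilon\in(0,1]$ is [2–4]

$$S_\varepsilon\propto N-b_D\,\varepsilon\sum_{m\ge1}n_mf_D(m-1,\varepsilon),\qquad f_D(m,\varepsilon)=\sum_{k=0}^{3}c_k\binom mk\varepsilon^k(1-\varepsilon)^{m-k}.\tag{1}$$

Here $b_2=2$ and $b_3=b_4=1$. The coefficients $(c_k)$ are $(1,-2,1,0)$, $(1,-\frac{27}8,\frac94,0)$ and $(1,-9,16,-8)$, respectively. The local action is the case $\varepsilon=1$, so $K=4$ determines it exactly. In general dimension $K=\lfloor D/2\rfloor+2$ suffices [3].

The smeared action involves every abundance, but its tail is small. If $Z$ is binomial with parameters $(m,\varepsilon)$, then

$$|f_D(m,\varepsilon)|\le16\Pr(Z\le3)\le128\,\mathbb E\,2^{-Z}\le128\,e^{-\varepsilon m/2}.$$

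There are fewer than $N^2/2$ related pairs. Dropping the terms with $m>K$ therefore changes the sum in (1) by at most $64N^2e^{-\varepsilon K/2}$, for every causal set. To reach an error $\chi\le1$ it is enough to take

$$K=\min\Big\{N,\ \Big\lceil\frac2\varepsilon\ln\frac{64N^2}{\chi}\Big\rceil\Big\}.$$

In four dimensions, Theorem 1 with $\beta=3$ thus gives the smeared action to any inverse-polynomial accuracy in expected time $O((\varepsilon^{-1}N\log N)^{3/2})$.

## 3 Spacetime Regions Considered

### 3.1 Sprinklings and Patches

We work in a smooth globally hyperbolic spacetime of dimension $D\ge2$. We write $x\prec y$ if a future-directed timelike curve joins $x$ to $y$, and $I(x,y)$ for the set of spacetime points between them. We use three standard facts [21]: closed causal diamonds are compact, each point has arbitrarily small causally convex neighborhoods, and any $x\prec y$ are joined by a timelike geodesic. These facts also hold after a conformal rescaling of the metric.

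A *region* $M$ is a compact, causally convex set with nonempty interior. Causal convexity means that $M$ contains every causal curve with endpoints in $M$. This excludes timelike boundaries, where the mean action is believed to diverge [4, 22].

A *sprinkling* consists of $N$ independent samples from a probability measure $\mu$ on $M$ whose density lies between two positive constants. This includes a Poisson sprinkling conditioned on its size, and the condition is preserved by conformal rescaling. Implied constants may depend on $M$ and $\mu$, but never on $N$ or $K$.

Let $\eta$ be the Minkowski metric, $|\cdot|$ the Euclidean norm, and $B_r$ the open Euclidean ball of radius $r$. A *patch* is a compact, causally convex set $P$ with coordinates $(t,\mathbf x)$ such that:

- the coordinates map a neighborhood of $P$ onto $B_{10}$, and $P$ into $B_1$;
- some conformal rescaling $g$ of the metric is within $\kappa$ of $\eta$ in the $C^4$ norm on $B_{10}$, with $\partial_t$ future-directed.

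The small constant $\kappa$ depends only on $d$ and is fixed in Section 4. Within a patch, lengths and volumes refer to $g$. A region is *admissible* if there are finitely many patches such that any $x\prec y$ in $M$ lie in a common patch.

### 3.2 Examples

**Minkowski and flat FLRW spacetimes.** Every region of Minkowski spacetime is a patch after a dilation. A flat Friedmann–Lemaître–Robertson–Walker (FLRW) region is such a region with a different measure $\mu$.

**de Sitter slabs.** The slabs benchmarked in [4], and their analogues in any dimension, are conformal to $[-t_0,t_0]\times S^d$ with $t_0<\pi/2$ in the Einstein static universe. There the diamond $|t|+\operatorname{dist}(\theta,\theta_0)<\pi$ is conformal to Minkowski spacetime. Hence the closed diamond with $\pi$ replaced by any $b<\pi$ is a patch. Both points of a related pair lie within angular distance $t_0$ of their spatial midpoint. Taking $2t_0<b<\pi$, and $\theta_0$ in a finite $(b-2t_0)$-net of $S^d$, shows that the slab is admissible.

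**General spacetimes.** Every point lies in the interior of a patch. To see this, dilate normal coordinates, multiply the metric by a constant, and take a small closed causal diamond. Its size does not depend on $N$, and the metric need not be conformally flat.

### 3.3 Cost Model

Real arithmetic, rounding and array access have unit cost. So do the tests for $x\prec y$ and for membership in a patch, and the evaluation of the charts and the owner rule of Lemma 1. In the first two examples the charts and the owner rule are given by elementary formulas. For a general metric they involve solutions of the geodesic equation, which do not depend on $N$, and their unit cost is an assumption of Theorem 1. Theorem 2 uses only matrix lookups and a random permutation.

## 4 Geometry of Boosted Frames

### 4.1 Construction of the Frames

> **Lemma 1:** Let $P$ be a patch and $0<h\le1$. There is a family of charts $F=(T,X)$, called *frames*, of size $O(h^{1-d})$ for $d\ge2$ and $O(\log(2/h))$ for $d=1$. There is also a rule assigning an *owner* frame to each pair $x\prec y$ in $P$. They have the following properties.
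>
> (a) Each frame is defined on an open neighborhood of $P$ and has convex image. In it $\partial_T$ is future-directed, and $|g(\xi,\xi)-\eta(\xi,\xi)|\le|\xi|^2/100$ for every tangent vector $\xi$.
>
> (b) $F(P)$ lies in a rectangular box with sides $4\lambda,\,4/\lambda,\,4,\dots,4$, for some $1\le\lambda\le32/h$.
>
> (c) In the owner frame, $(\Delta T,\Delta X)=F(y)-F(x)$ has $\Delta T\le16$. The pair is either *slow*, meaning $|\Delta X|\le\Delta T/4$, or *short*, meaning $\Delta T\le h$. Any given pair is slow once $h$ is small enough.

*Proof.* Implied constants in the error terms below depend only on $d$. We take $\kappa$ and a second constant $\zeta$ sufficiently small in terms of $d$.

*Null coordinates.* For a unit vector $\mathbf n\in\mathbb R^d$, the flat null coordinates are

$$u^0=\frac{t-\mathbf n\cdot\mathbf x}{\sqrt2},\qquad v=\frac{t+\mathbf n\cdot\mathbf x}{\sqrt2},\qquad w^0=\mathbf x_\perp ,$$

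where $\mathbf x_\perp$ is expressed in an orthonormal basis of $\mathbf n^\perp$. Let $u$ solve $g^{-1}(du,du)=0$ with $u=u^0$ on $t=0$, taking the branch with $du$ close to $du^0$. Its characteristics are null geodesics tangent to $\nabla u$, which we call rays, and $u$ is constant on them. Let $w$ be constant on the rays, with $w=w^0$ on $t=0$.

The rays solve Hamilton's equations for $g^{-1}$, which differ from the flat equations by $O(\kappa)$ in $C^3$. By smooth dependence of solutions on the data, $\Phi=(u,v,w)$ exists on $B_4$ and differs from the Euclidean isometry $(u^0,v,w^0)$ by $O(\kappa)$ in $C^2$, uniformly in $\mathbf n$. It is therefore a chart whose image contains $B_3$, and $\Phi(P)\subset B_2$. We restrict it to $\Phi^{-1}(B_3)$.

In this chart the metric is within $O(\kappa)$ of $-2\,du\,dv+|dw|^2$ in $C^1$. The vector $\partial_v$ is tangent to the rays, so $g(\partial_v,\cdot)$ is proportional to $du$. Consequently

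$$g_{vv}=g_{vw}=0.\tag{2}$$

*Boosts.* For $\lambda\ge1$ define a frame by

$$(U,V,W)=(\lambda u,\ v/\lambda,\ w),\qquad T=\frac{U+V}{\sqrt2},\qquad X=\Big(\frac{V-U}{\sqrt2},\,W\Big).$$

The only metric components that this change would amplify are those in (2). The others are

$$g_{UU}=\lambda^{-2}g_{uu},\qquad g_{UW}=\lambda^{-1}g_{uw},\qquad g_{UV}=g_{uv},\qquad g_{WW}=g_{ww}.$$

Thus $g=\eta+O(\kappa)$ for every $\lambda$. The image is a linear image of a ball, and $\partial_T$ remains future-directed by continuity in $\lambda$. This proves (a). Since $\partial_U=\lambda^{-1}\partial_u$ and $\partial_V=\lambda\partial_v$, the Christoffel symbols are $O(\kappa\lambda)$.

*The family.* Let $\lambda_j=(1+\zeta)^j$ for $0\le j\le J$, where $J$ is the least index with $\lambda_J\ge16/h$. For each $j$, let $\mathbf n$ range over a $(\zeta/\lambda_j)$-net of $S^{d-1}$ with $O((\lambda_j/\zeta)^{d-1})$ points. A grid on the surface of a cube, projected radially, gives such a net and allows rounding in constant time. Summing over $j$ gives the stated number of frames, and (b) follows from $\Phi(P)\subset B_2$.

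*The owner.* Fix a timelike geodesic from $x$ to $y$. It lies in $P$ by causal convexity. Normalize its initial tangent by $dt(\xi)=1$ and write

$$\xi=\delta\,\partial_t+(1-\delta)k,\qquad 0<\delta\le1,$$

where $k$ is null and $dt(k)=1$. Let $k_{\mathbf n}$ be the tangent at $x$ to the ray of direction $\mathbf n$, normalized in the same way. The map $\mathbf n\mapsto k_{\mathbf n}$ is within $O(\kappa)$ of $\mathbf n\mapsto(1,\mathbf n)$ in $C^1$. It is therefore uniformly Lipschitz and, having degree one, maps onto the sphere of null directions. Hence $k=k_{\mathbf n_*}$ for some $\mathbf n_*$.

Put $\lambda_*=\sqrt{(2-\delta)/\delta}\ge1$. The owner has $\lambda=\lambda_j$ for the largest $j\le J$ with $\lambda_j\le\lambda_*$. Its direction $\mathbf n$ is $\mathbf n_*$ rounded to the $j$th net.

To check (c), note that $e=k-k_{\mathbf n}$ is $O(\zeta/\lambda)$. Both $k$ and $k_{\mathbf n}$ are null, so $g(k_{\mathbf n},k)=-g(e,e)/2$. The form $du$ is a bounded multiple of $g(k_{\mathbf n},\cdot)$, and $dw(k_{\mathbf n})=0$. Therefore

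$$du(k)=O(\zeta^2/\lambda^2),\qquad dv(k)=\sqrt2+O(\kappa+\zeta),\qquad dw(k)=O(\zeta/\lambda).$$

The vector $\partial_t$ has $(u,v,w)$ components $(1/\sqrt2,1/\sqrt2,0)+O(\kappa)$. Using $\lambda\delta\le\lambda^2\delta\le2-\delta$, we find

$$\sqrt2\,\lambda\,(\xi^U,\xi^V,\xi^W)=(\lambda^2\delta,\ 2-\delta,\ 0)+O(\kappa+\zeta).\tag{3}$$

In particular, the geodesic starts with $dV/dT\ge1/2$.

Parametrize the geodesic by $T$. Its coordinate velocity is bounded by (a), so its coordinate acceleration is $O(\kappa\lambda)$. On $P$, the coordinate $V$ ranges over an interval of length at most $4/\lambda$. As long as $dV/dT\ge1/4$, the elapsed time is thus at most $16/\lambda$, and the velocity has changed by only $O(\kappa)$. For small $\kappa$, then, $dV/dT$ never falls to $1/4$. We conclude that $\Delta T\le16/\lambda$, and that $\Delta X/\Delta T$ is within $O(\kappa)$ of the initial spatial velocity.

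If $j=J$, then $\Delta T\le h$ and the pair is short. If $j<J$, then $\lambda>\lambda_*/(1+\zeta)$, so $\lambda^2\delta=2-\delta+O(\zeta)$. By (3) the initial speed is $O(\kappa+\zeta)$, and the pair is slow. This second case applies whenever $16/h>\lambda_*$. ∎

In a flat patch the frames are Lorentz transformations. There $\mathbf n_*$ is the spatial direction of $y-x$, and $\lambda_*$ is its Doppler factor.

### 4.2 Alexandroff Sets in a Frame

Define $\varphi(\xi)=\xi^T-2|\xi^X|$. This function is concave, positively homogeneous and $3$-Lipschitz. By Lemma 1(a), a vector with $\varphi(\xi)>0$ is future timelike and has proper length at least $\xi^T/2$. Conversely, a future timelike vector has $|\xi^X|\le2\xi^T$ and proper length at most $2\xi^T$. Integrating along timelike curves gives, in every frame,

$$|F(z)-F(x)|\le\sqrt5\,\Delta T\qquad\text{for all }z\in I(x,y)\cup\{y\}.\tag{4}$$

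> **Lemma 2:** Let $x,y\in P$ have images $p,q$ in some frame, with $\varphi(q-p)>0$. Then $F(I(x,y))$ contains
> $$\Lambda=\{r\in\mathbb R^D:\ \varphi(r-p)>0,\ \varphi(q-r)>0\}.$$

*Proof.* The set $\Lambda$ is convex. Its intersection with the image of the chart is open and contains $(p+q)/2$. For $r$ in this intersection, the segments $pr$ and $rq$ lie in the convex image and are future timelike. Thus $r\in F(I(x,y))\subset F(P)$. The intersection therefore equals $\Lambda\cap F(P)$, which is closed in $\Lambda$. By connectedness it is all of $\Lambda$. ∎

Let $\tau(x,y)$ be the supremum of the lengths of timelike curves from $x$ to $y$. For any $x\prec y$ in $P$, choose a frame in which the pair is slow. There $\Delta T/2\le\tau\le2\Delta T$. Since $\varphi((q-p)/2)\ge\Delta T/4$, the set $\Lambda$ contains a ball of radius $\Delta T/12$. By Lemma 1(a), volume is uniformly comparable to Lebesgue measure in all frames. Together with (4), this gives

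$$\operatorname{vol}I(x,y)=\Theta\big(\tau(x,y)^D\big)\qquad\text{uniformly for }x\prec y\text{ in }P.\tag{5}$$

### 4.3 The Shell Around a Light Cone

The next estimate does not require admissibility, so light cones may develop caustics.

> **Lemma 3:** In any region, let $G_x(a)=\mu\{y:\ x\prec y,\ \mu(I(x,y))\le a\}$. Uniformly in $x\in M$ and $0<a\le1$, we have $G_x(a)=O(a^{2/D})$ for $D\ge3$, and $G_x(a)=O(a\log(2/a))$ for $D=2$.

*Proof.* Cover $M$ by finitely many coordinate balls, each of which stays inside its patch when its radius is doubled. Fix one such ball, of radius $r\le1$, with patch $P$. Let $E$ be the part of the set defining $G_x(a)$ that lies in this ball. We bound the extent of $E$ along each line of constant spatial position $\mathbf y$.

Put $L=\min\{r/3,\,|\mathbf y-\mathbf x|/2\}$ if $x\in P$, where $\mathbf x$ is the spatial position of $x$, and put $L=r/3$ otherwise. We may ignore the line with $L=0$. Suppose that $y$ and $y'=y+(s,\mathbf 0)$ lie in $E$, with $s>0$.

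Follow a timelike curve from $y$ back toward $x$. Its coordinate speed is at most $2$. During a coordinate time $L$ it stays in $P$, since $\sqrt5L<r$, and it cannot reach $x$ any sooner. Let $x'$ be the point reached after time $L$. Then $I(x',y')\subset I(x,y')\subset M$.

If $s\le L$, stretch the time coordinate of the curve from $x'$ to $y$ by the factor $1+\sigma$, where $\sigma=s/L$, keeping $x'$ fixed. The new curve ends at $y'$. Each tangent $\xi$, with $dt(\xi)=1$, becomes $\xi+\sigma\partial_t$, and each point moves by at most $s\le\sigma$. At the new point,

$$-g(\xi+\sigma\partial_t,\ \xi+\sigma\partial_t)\ge2\sigma-O(\kappa\sigma)\ge\sigma .$$

Hence $\tau(x',y')\ge L\sqrt\sigma=\sqrt{Ls}$.

For every $s$, the vertical segment gives $\tau(x',y')\ge\tau(y,y')\ge s/2$. In all cases, therefore, $\tau(x',y')\ge\frac12\max\{s,\sqrt{Ls}\}$. Since $y'\in E$, equation (5) yields

$$s=O\big(\min\{a^{1/D},\ a^{2/D}/L\}\big).$$

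Now integrate over $\mathbf y$ in a bounded subset of $\mathbb R^d$. The function $1/L$ is integrable for $d\ge2$, uniformly in $x$. For $d=1$ the minimum integrates to $O(a\log(2/a))$. ∎

## 5 Action Algorithms

### 5.1 Boosted Grid Algorithm

We set $h=(K/N)^{1/D}$ and construct the frames of Lemma 1 for each patch. A related pair is assigned to the first patch containing both elements, and to its owner frame in that patch. Its *scale* is the least $s\in\{h,2h,4h,\dots\}$ with $\Delta T\le s$.

At scale $s$ we divide the box of Lemma 1(b) into half-open cubes of diameter $s/100$, using nested grids. A pair of cubes can be discarded whenever a cube lying causally between them already holds $K$ elements.

**Algorithm 1: Interval Abundances from Boosted Grids**

```
Input:  coordinates of N elements; number of abundances K
 1  h ← (K/N)^(1/D);  n[1..K] ← 0
 2  for each patch P and each of its frames F do
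 3     compute F(z) for every element z in P
 4     for s = h, 2h, 4h, ..., ending with the first s ≥ 16 do
 5        bin the elements into cubes of diameter s/100
 6        for each ordered pair of occupied cubes Q, Q'
               whose centers c, c' satisfy |c' − c| ≤ 3s do
 7           if s > h then
 8              if φ(c' − c) < s/8 then continue        ▷ No slow pair of scale s
 9              Q'' ← the cube containing (c + c')/2
10              if Q'' holds ≥ K elements then continue ▷ Intervals too large
11           B ← elements in cubes with centers within 3s of c
12           for each x in Q, y in Q' with x ≺ y, owner F and scale s do
13              a ← |{z in B : x ≺ z ≺ y}|
14              if a < K then n[a+1] += 1
Output: n[1..K]
```

The case $Q=Q'$ is included in Operation 6. The test in Operation 10 is justified by the following lemma.

> **Lemma 4:** If $\varphi(c'-c)\ge s/8$, then $Q''\subset F(I(x,y))$ for all points $x,y\in P$ with $F(x)\in Q$ and $F(y)\in Q'$.

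*Proof.* Let $r\in Q''$. Each of $r-F(x)$ and $F(y)-r$ differs from $(c'-c)/2$ by at most $s/100+s/200$. On each of them $\varphi\ge s/16-9s/200>0$. Their sum also has $\varphi>0$, so Lemma 2 applies. ∎

We can now verify exactness for every configuration of points. Let $x\prec y$ have owner $F$ and scale $s$, and let $Q,Q'$ be their cubes. This is the only iteration in which the pair can be counted. By (4) and $\sqrt5+1/100<3$, Operation 6 includes $(Q,Q')$, and $B$ contains $A_{xy}$. If Operation 13 is reached, it therefore gives $a=|A_{xy}|$.

It remains to show that the pair is not skipped when $|A_{xy}|<K$. Nothing is skipped at $s=h$. If $s>h$, then $\Delta T>s/2\ge h$, so the pair is slow. Hence $\varphi(F(y)-F(x))\ge\Delta T/2>s/4$, and

$$\varphi(c'-c)>s/4-3s/100>s/8 .$$

The pair passes Operation 8. By Lemma 4, every element in $Q''$ belongs to $A_{xy}$, so it passes Operation 10 as well.

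### 5.2 Sieve Algorithm

Without coordinates, we fix $x$ and examine the other elements in random order. For each $y\succ x$ we count the members of $A_{xy}$ seen so far, and discard $y$ when its count reaches $K$. The saving comes from the fact that a discarded element is never needed as a pivot.

The *height* of an element is the size of the longest chain ending at it. All heights can be found in time $O(N^2)$ by processing the elements in order of the sizes of their pasts.

**Algorithm 2: Interval Abundances from a Random Sieve**

```
Input:  causal matrix of N elements; number of abundances K
 1  compute heights;  n[1..K] ← 0
 2  z_1, ..., z_N ← a uniformly random ordering of the elements
 3  for each element x do
 4     L ← {y : x ≺ y}, listed by decreasing height;  count[·] ← 0
 5     for r = 1, ..., N do
 6        if z_r is not in L then continue              ▷ Pivot not needed
 7        for each y in L higher than z_r do
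 8           if z_r ≺ y then count[y] += 1
 9           if count[y] = K then remove y from L
10     for each y in L do n[count[y]+1] += 1
Output: n[1..K]
```

We store $L$ as a linked list with membership flags. To prove exactness, put $a_r(y)=|A_{xy}\cap\{z_1,\dots,z_r\}|$. We claim that after step $r$ the list is

$$L_r(x)=\{y\succ x:\ a_r(y)<K\},\tag{6}$$

and that its counters equal $a_r(y)$.

This holds for $r=0$. If $z_r\in L_{r-1}(x)$, the algorithm makes exactly the required updates, since $z_r\prec y$ implies that $y$ is higher than $z_r$. If $x\nprec z_r$, no update is required. In the remaining case $a_{r-1}(z_r)\ge K$. By transitivity, every $y\succ z_r$ then has $a_{r-1}(y)\ge K$ and has already been removed. The claim follows by induction, and $r=N$ gives exactness.

## 6 Running Times

Both analyses use one tail bound. If $Z$ is binomial with parameters $(n,p)$, then

$$\Pr(Z<K)\le2^K\,\mathbb E\,2^{-Z}\le\big(2e^{-np/(2K)}\big)^K.$$

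A probability bounded by $b^K$ is also bounded by $b$. Hence

$$\Pr(Z<K)\le2e^{-np/(2K)}.\tag{7}$$

### 6.1 Boosted Grid Algorithm

Fix a frame. By Lemma 1(b), the number of cubes at scale $s$, where $h\le s\le32$, is

$$O\Big(\frac\lambda s\Big(1+\frac1{\lambda s}\Big)s^{1-d}\Big)=O(h^{-1}s^{-d}).$$

Summed over scales, this is $O(h^{-D})=O(N/K)$. We bin the elements once, at the finest scale. Each coarser grid is obtained by concatenating linked lists and adding counts. Every cube has $O(1)$ partners in Operation 6, so Operations 3–10 cost $O(N)$ in total.

For a pair of cubes that is not skipped, Operations 11–14 cost $O(|B|^\beta)$. Indeed, $B$ contains the elements of both cubes, and every count needed is an entry of the square of the causal matrix of $B$.

Put $\rho=(s/h)^D\ge1$, so that $Ns^D=K\rho$. For a fixed cube $Q$, the variable $|B|$ is binomial with mean $O(K\rho)$. Since $K\rho\ge1$, its sixth moment is $O((K\rho)^6)$, and therefore

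$$\mathbb E\,|B|^{2\beta}=O\big((K\rho)^{2\beta}\big).$$

At $s=h$, each pair of cubes thus has expected cost $O(K^\beta)$.

At $s>h$, a pair of cubes can reach Operation 11 only if both meet $F(M\cap P)$ and $\varphi(c'-c)\ge s/8$. These two conditions do not depend on the sprinkling. When they hold, Lemma 4 and causal convexity give $Q''\subset F(M\cap P)$, even near the boundary of $M$. The cube $Q''$ then has probability at least $c_0s^D$, for a constant $c_0>0$.

By (7), it holds fewer than $K$ elements with probability at most $2e^{-c_0\rho/2}$. The Cauchy–Schwarz inequality bounds the expected cost of the pair of cubes by

$$O\big((K\rho)^\beta e^{-c_0\rho/4}\big).$$

The sum of $\rho^\beta e^{-c_0\rho/4}$ over $\rho=1,2^D,4^D,\dots$ converges. One frame therefore costs $O(N+(N/K)K^\beta)=O(NK^{\beta-1})$ in expectation.

There are $O((N/K)^{1-2/D})$ frames for $D\ge3$, and $O(\log(2N/K))$ for $D=2$. Multiplying gives the stated times. Frames are processed one at a time and nested loops store no matrix, so the memory is $O(N)$. This proves Theorem 1. ∎

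### 6.2 Sieve Algorithm

Apart from the loop in Operation 7, the cost is $O(N^2)$. The number of iterations of that loop is at most the number of triples of distinct indices $(i,r,j)$ with

$$z_r,\ z_j\in L_{r-1}(z_i).\tag{8}$$

For a sprinkling, $z_1,\dots,z_N$ are independent with law $\mu$. Fix a triple with $r\ge4$, and condition on $z_i=x$, $z_r=z$ and $z_j=y$. The event (8) requires $x\prec y$ and $x\prec z$. At least $r-3$ of the first $r-1$ points are unconditioned, so (6) and (7) give

$$\Pr\big(y\in L_{r-1}(x)\mid x,y,z\big)\le2\exp\Big(-\frac{(r-3)\,\mu(I(x,y))}{2K}\Big).$$

The same bound holds with $z$ in place of $y$. The probability that both events occur is at most the geometric mean of the two bounds. With $\theta=(r-3)/(4K)$, the probability of (8) is therefore at most

$$2\sup_x\Big(\int_{y\succ x}e^{-\theta\mu(I(x,y))}\,d\mu(y)\Big)^2=2\sup_x\Big(\int_0^\infty e^{-t}\,G_x(t/\theta)\,dt\Big)^2 .$$

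By Lemma 3, $G_x(a)=O(a^\alpha)$ for all $a>0$, where $\alpha=\min\{2/3,\,2/D\}$. The last expression is thus $O((K/r)^{2\alpha})$. Summing over triples, and bounding the probability by one when $r\le3$, gives the expected time

$$O\Big(N^2\sum_{r=1}^N\min\{1,\ (K/r)^{2\alpha}\}\Big).$$

The sum is $O(K)$ for $D\le3$, $O(K\log(2N/K))$ for $D=4$, and $O(K^{4/D}N^{1-4/D})$ for $D\ge5$. This proves Theorem 2. ∎

The sieve is also fast on random three-layer orders, the type that dominates the set of all causal sets [23]. Suppose an order has height three, and every related pair of heights $1$ and $3$ has at least $N/10$ elements between them. Operation 8 is executed only when $x,z_r,y$ have heights $1,2,3$. Each such $y$ leaves the list when the $K$th member of $A_{xy}$ appears, and so survives at most $10K$ steps on average. The expected time is $O(KN^2)$.

In the usual model the layers have sizes $N/4$, $N/2$ and $N/4$, and adjacent layers are related by independent fair coins. The interval sizes are then binomial with mean $N/8$, so the hypothesis holds with probability tending to one.

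### 6.3 Lower Bounds

The number of links is known to be of order $N^{2-2/D}$ in flat causal diamonds [9]. The lower bound holds in every region.

> **Proposition 1:** For $D\ge3$, a sprinkling of any region has $\mathbb E\,n_1=\Omega(N^{2-2/D})$.

*Proof.* Take a small diamond patch in the interior of $M$ and inside a convex normal neighborhood. There $\tau(x,y)^2$ is the restriction of a smooth function that vanishes on the light cone. Consider the pairs for which $y$ lies above the future light cone of $x$ by a coordinate time of at most $s$. For small $s$ they have $\mu\otimes\mu$ measure $\Omega(s)$, and they satisfy $\tau^2=O(s)$.

Set $s=N^{-2/D}$. By (5), these pairs have $\mu(I(x,y))=O(1/N)$. Each is a link with probability $(1-O(1/N))^{N-2}=\Omega(1)$. Hence $\mathbb E\,n_1=\Omega(N^2s)$. ∎

For fixed $K$ and $D\ge3$, Algorithm 1 therefore runs in expected time proportional to the expected number of links. No method that visits every link has a smaller order of growth.

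The next statement explains why we study average running times. It adapts the three-layer construction used to relate transitive reduction to Boolean matrix multiplication [24].

> **Proposition 2:** Whether an $n$-vertex graph has a triangle can be decided from the local four-dimensional actions of two causal sets with $6n$ elements, with $O(n^2)$ further work.

*Proof.* Let $Y,Z$ be Boolean $n\times n$ matrices, and let $\|\cdot\|$ count nonzero entries. Take elements $x_i$ and $y_j$, and four copies of each $z_k$, with all indices running from $1$ to $n$. Put $x_i\prec z_k$ when $Y_{ik}=1$, put $z_k\prec y_j$ when $Z_{kj}=1$, and put $x_i\prec y_j$ always.

Every Alexandroff set in this order has size divisible by four. Thus $n_2=n_3=n_4=0$, while

$$n_1=4\|Y\|+4\|Z\|+n^2-\|YZ\|,$$

where the product is Boolean. The action therefore determines $\|YZ\|$. A graph with adjacency matrix $G$ has a triangle exactly when

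$$\|G^2\wedge G\|=\|G^2\|+\|G\|-\|(G\vee\mathbb 1)G\|$$

is positive, where $\mathbb 1$ is the identity matrix. Two products suffice. ∎

## 7 Summary

By searching in a finite family of boosted frames, we have reduced the expected cost of the exact four-dimensional action of a sprinkling to $O(N^{3/2})$, with linear memory. The frames are independent tasks, so they can be distributed over threads or computers and combined by one final sum. When only the order is available, the sieve gives the exact action in expected time $O(N^2\log N)$, with no restriction on the curvature or topology of the region. Both algorithms identify the contributing pairs, so they also yield the link matrix and the discrete d'Alembertian in sparse form.

These are asymptotic results, and we have not benchmarked either algorithm. The constants in Algorithm 1 were chosen to keep the proofs short, and they are large. The gain disappears when $K$ is comparable to $N$, as it is for the full abundance profile. It remains open whether Theorem 1 extends to all regions, and whether the action can be computed exactly in less time than it takes to list the links.
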